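# Young walls of type $C_2^{(1)}$ without perfect crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Kang proved that reduced proper Young walls realize the three level one highest weight crystals of $U_q(C_2^{(1)})$. We give a short proof from the basic theorems on crystal bases. It uses no perfect crystals, path realization, energy function or Fock space. Two observations replace the case analyses of the original proof. A wall is proper exactly when a column ending in a half-filled cube fits between any two neighbours. It is non-reduced exactly when it lies in the image of one of a family of evident crystal endomorphisms.

## 1. Introduction

Fix $\ell\in I=\{0,1,2\}$ and put $\Lambda=\Lambda_\ell$. Let $B(\Lambda)$ be the crystal of the basic $U_q(C_2^{(1)})$-module of highest weight $\Lambda$, with highest weight element $u$. Let $\mathcal Z$ be the set of proper Young walls on the ground-state wall $G$ of weight $\Lambda$, and let $\mathcal Y\subset\mathcal Z$ be the set of reduced ones. The definitions are recalled in §2.

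**Theorem** (Hong–Kang [HK, Lemma 7.2 and Theorem 7.3]). *The set $\mathcal Y\cup\{0\}$ is stable under the Kashiwara operators on walls. There is an isomorphism of affine crystals $B(\Lambda)\cong\mathcal Y$ taking $u$ to $G$.*

### Previous proofs

The proof in [HK] has three ingredients:

1. A case analysis showing that reduced walls stay reduced.
2. A case analysis, over colours and tops of columns, comparing the operators on walls with those on paths.
3. The path realization of $B(\Lambda)$. This rests on the theory of perfect crystals and on the perfectness of the crystal of a five-dimensional $U_q'(C_2^{(1)})$-module [KMN1, KMN2].

Only sample cases of the first two are written out in [HK]. The extensions to other classical types by Kang [Kg] and Hong–Kang–Lee [HKL] also use the path realization.

The most economical later method I know is that of Fan–Han–Kang–Shin [FHKS], Laurie [L] and Han–Jin–Kang–Laurie [HJKL], developed for exceptional types. It defines reducedness through the affine energy function, which is constant on connected components. To obtain the theorem above in this way, one must compute the energy function, match the resulting definitions with the geometric ones of [HK], and still invoke the path realization. Kang and Kwon [KK] construct a Fock space with crystal $\mathcal Z$, which requires building an action of the quantum affine algebra on walls.

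### What is new

The theorem is not new; the contribution is the proof.

- Lemma 1 replaces ingredient 2 by one question, the same for every colour: do two adjacent columns have one *separator* or several?
- The first paragraph of the proof of Lemma 2 replaces ingredient 1, with no cases and no energy function.
- Lemmas 3 and 4 remove ingredient 3 by examining the walls two colours at a time.

A reader who grants the path realization, as [HK] does, needs only the first two items (see Remark 1).

Lemma 4 is a form of the rank two principle of [KMN1, Proposition 2.4.4]; compare also [S]. We prove it in full. Viewing a column as an element of an affinized crystal is standard. Shifts of columns by $\delta$ occur in the Fock space decompositions of [KMPY, KK].

### What is assumed

We write $e_i,f_i$ for the Kashiwara operators. By a *crystal* we mean an $I$-coloured directed graph whose $i$-arrows $b\to f_ib$ form disjoint finite paths for each $i$. The numbers $\varepsilon_i(b)$ and $\varphi_i(b)$ say how many times $e_i$ and $f_i$ can be applied to $b$. A *source* is a vertex killed by every $e_i$. Weights will be matched at the end.

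The *$i$-word* of $b$ is $-^{\varepsilon_i(b)}+^{\varphi_i(b)}$, and that of a tensor is the concatenation of the words of its factors. Operators act on tensors by the **signature rule**: delete adjacent pairs $+-$ as long as possible; then $e_i$ acts on the factor with the rightmost surviving $-$, and $f_i$ on the factor with the leftmost surviving $+$. The result is $0$ if there is no such sign.

Each two-element set $J\subset I$ defines a semisimple Lie algebra $\mathfrak g_J$. The terms *$J$-component* and *$J$-source* refer to the arrows with colours in $J$. A crystal is *regular* if, for every such $J$, each $J$-component is the crystal of a finite-dimensional irreducible $U_q(\mathfrak g_J)$-module.

We use only the following facts. The first two are the standard consequences of Kashiwara's existence, uniqueness and tensor product theorems [Ks].

**(K1)** In a highest weight crystal $B(\lambda)$, every vertex is reached from $u_\lambda$ by the $f_i$, each $f_i$ lowers the weight by $\alpha_i$, and $\varphi_i(u_\lambda)=\lambda(h_i)$. In particular, a $J$-component of a regular crystal has a unique $J$-source $a$, and is determined up to isomorphism by $(\varphi_j(a))_{j\in J}$.

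**(K2)** $B(\Lambda)$ is regular, and tensor products of regular crystals are regular.

**(K3)** For $j=0,2$, the vector representation of $\mathfrak g_{\{j,1\}}=\mathfrak{so}_5$ has crystal
$$\bullet\xrightarrow{\,j\,}\bullet\xrightarrow{\,1\,}\bullet\xrightarrow{\,1\,}\bullet\xrightarrow{\,j\,}\bullet .$$
For $\mathfrak g_{\{0,2\}}=\mathfrak{sl}_2\times\mathfrak{sl}_2$, the crystal of the trivial representation is a point, and that of $\mathbb C^2\boxtimes\mathbb C^2$ is a square formed by two paths coloured $0,2$ and $2,0$.

## 2. The walls

We restate the definitions of [HK, §§6–7]. The building rules there force the following pattern, which is also drawn in [KK, §4].

**The pattern.** Columns are numbered $k=0,1,2,\dots$ from right to left. Each is a stack of unit cubes indexed by height, and each cube is cut into two halves. A filled half is a *block*. Two kinds of cubes alternate with height:

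- cubes cut into a lower and an upper half, both of colour $1$;
- cubes cut into a front and a back half, one of colour $0$ and one of colour $2$.

Cube $0$ is of the first kind exactly when $\ell=1$. All front halves in a column have the same colour, which alternates from column to column. In column $0$ it is $2$ if $\ell=2$, and $0$ otherwise. Consequently:

**(P)** *A half of a cube in column $k$ has the same colour as the other half of the cube beside it in column $k+1$.*

**Shapes.** For convenience we continue the pattern to negative heights, where every wall is completely filled. A *full shape* consists of all cubes below some height. A *partial shape* is a full shape together with the lower, front or back half of the next cube. Shapes carry no colours until they are placed in a column, so shapes in different columns can be compared by inclusion.

Write $y\pm\delta$ for the shape $y$ translated up or down by two cubes. This translation preserves colours.

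The *ground shape* $g$ is the partial shape ending in the lower half of cube $0$ if $\ell=1$, and in its back half otherwise. In even columns, the half of cube $0$ missing from $g$ has colour $\ell$.

**Proper walls.** A *Young wall* is a sequence of shapes $Y=(\dots,y_1,y_0)$ with $y_{k+1}\subseteq y_k$ for all $k$, and $y_k=g$ for large $k$. The ground-state wall is $G=(\dots,g,g)$. The weight of $Y$ is $\Lambda-\sum n_i\alpha_i$, where $n_i$ counts the $i$-blocks added to $G$.

A wall is *proper* if no two full columns have the same height. Write $x\preceq y$ if $x\subseteq y$ and $x,y$ are not the same full shape. Then properness means that $y_{k+1}\preceq y_k$ for all $k$.

**Reduced walls.** A column of a proper wall has a *removable $\delta$* if one can take a $0$-block, two $1$-blocks and a $2$-block off it and leave a proper wall. The wall is *reduced* if no column has a removable $\delta$.

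Taking these blocks off $y$ always leaves $y-\delta$, since any other way of removing four blocks removes the colours $0,1,1,0$ or $2,1,1,2$. Thus
$$\text{column $k$ has a removable }\delta\iff y_{k+1}\preceq y_k-\delta. \tag{1}$$

**Operators.** Under each column of $Y\in\mathcal Z$ write $-^a+^b$. Here $a$ (respectively $b$) is the number of $i$-blocks that can successively be removed from (respectively added to) that column while keeping a proper wall. This is the *$i$-word of $Y$*; [HK] writes $1,0$ for $-,+$. The signature rule selects the column from which $e_i$ removes an $i$-block, and the column to which $f_i$ adds one.

## 3. The wall rule is the tensor product rule

Let $C_k$ be the crystal of column $k$ on its own. Its vertices are all shapes, and an $i$-arrow adds a block of colour $i$. Consecutive cubes have no colour in common. So the $i$-word of a shape has a $-$ for each $i$-block in its highest nonempty cube, and a $+$ for each vacant half of colour $i$ in its lowest unfilled cube.

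For even $N>0$, put
$$X_N=B(\Lambda)\otimes C_{N-1}\otimes\dots\otimes C_0,\qquad \iota_N(Y)=u\otimes y_{N-1}\otimes\dots\otimes y_0 .$$
All maps are understood to send $0$ to $0$.

**Lemma 1.** *Let $Y\in\mathcal Z$ with $y_{N-1}=g$. The $i$-word of $Y$ is obtained from that of $\iota_N(Y)$ by deleting adjacent pairs $+-$. Hence*
$$\iota_N(e_iY)=e_i\,\iota_N(Y),\qquad \iota_N(f_iY)=f_i\,\iota_N(Y).$$

*Proof.* Call $z$ a *separator* of $x$ and $y$ if $z$ is a partial shape and $x\subseteq z\subseteq y$. Then
$$x\preceq y\iff x\text{ and }y\text{ have a separator}.$$
Indeed, if $x\preceq y$, take $z=x$ when $x$ is partial, and add one block of $y$ to $x$ when $x$ is full. The converse is clear.

In a wall, an addition can be forbidden only by the column on the right, and a removal only by the column on the left. So consider neighbours $x=y_{k+1}$ and $y=y_k$. Enlarging $x$ or shrinking $y$ creates no separators, and is allowed exactly as long as one remains.

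*Suppose there are several separators.* Adding $i$-blocks to $x$ changes only its lowest unfilled cube. A separator destroyed in this way must half fill that cube and lack a half of colour $i$. There is at most one such shape. Likewise, a separator destroyed by removing $i$-blocks from $y$ must half fill the highest nonempty cube of $y$ with an $i$-block, and there is at most one such shape. So nothing is forbidden.

*Suppose there is just one separator $z$.* Then $x$ is $z$ or $z$ without its top block, and $y$ is $z$ or $z$ with its top cube completed; otherwise there would be a second separator. All the moves therefore take place in the top cube of $z$, and they are allowed as long as $x\subseteq z\subseteq y$. Exactly two are forbidden: adding to $x$ the half that $z$ lacks, and removing from $y$ the half that $z$ contains. By (P) these have the same colour. So the word of that colour loses one adjacent pair $+-$, and the other words lose nothing.

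Finally, two adjacent ground columns have the single separator $g$, so the columns $k\ge N$ lose all their signs. The $+$ lost by column $N$ has colour $\ell$. In $\iota_N(Y)$ its place is taken by the only sign of $u$, also a $+$ of colour $\ell$. ∎

Taking $N$ large, we see that $\mathcal Z$ is a crystal, in which $\varepsilon_i$ and $\varphi_i$ count the surviving signs. The only sign of $G$ is the $+$ of column $0$. Thus
$$G\text{ is a source, and }\varphi_i(G)=\Lambda(h_i)\text{ for all }i. \tag{2}$$

## 4. The reduced walls form one component

**Lemma 2.** *$\mathcal Y$ is the connected component of $G$ in $\mathcal Z$.*

*Proof.* Define $T_k:\mathcal Z\to\mathcal Z$ by
$$T_kY=(\dots,\,y_{k+2},\,y_{k+1},\,y_k+\delta,\,\dots,\,y_0+\delta).$$
Translation by $\delta$ is an automorphism of each column crystal, so by Lemma 1 the map $T_k$ commutes with all $e_i$ and $f_i$. Its image is therefore a union of components. Translation also preserves $\preceq$, so this image consists exactly of the proper walls with $y_{k+1}\preceq y_k-\delta$. By (1),
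$$\mathcal Y=\mathcal Z\setminus\bigcup_{k\ge0}T_k\mathcal Z ,$$
and so $\mathcal Y$ is a union of components.

Clearly $G\in\mathcal Y$. Every component contains a source, because the $e_i$ remove blocks. It remains to show that a source $Y\ne G$ is not reduced.

Let $k$ be largest with $y_k\neq g$. In the three words of $\iota_N(Y)$, for $N$ large, all signs to the left of column $k$ cancel in pairs except the single $+$ of column $k+1$. By (P), its colour $j$ is that of the top block of $g$ in column $k$.

Each block in the highest nonempty cube of $y_k$ gives a $-$, which must be cancelled from the left because $Y$ is a source. So that cube contains just one block, of colour $j$. In a given column, the colour of the top block determines a partial shape up to multiples of $\delta$. Hence $y_k=g+m\delta$ with $m\ge1$. Then $y_{k+1}=g\preceq y_k-\delta$, so $Y$ is not reduced. ∎

## 5. Two colours at a time

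**Lemma 3.** *$\mathcal Z$ is regular.*

*Proof.* The graph $C_k$ is an infinite chain of squares with colours $0,2$, the end of each joined to the start of the next by two consecutive $1$-arrows. Erasing any one colour leaves only the graphs listed in (K3). So $C_k$ is regular, and by (K2) so is $X_N$.

Fix a pair $J$ and a wall $Y\in\mathcal Z$, and choose $M$ with $y_M=g$. Let $Y'$ be any wall in the $J$-component of $Y$. In the columns $k\geq M$, all blocks of $Y'$ outside $g$ have colours in $J$.

Suppose $y'_{M+2}\ne g$. Then a separator of $y'_{M+2}$ and $y'_{M+1}$ contains the half of cube $0$ missing from $g$, and a half of cube $1$. Both halves are filled in each of the columns $M+1$ and $M$. These four blocks show all three colours, a contradiction.

So $y'_{M+2}=g$ throughout the $J$-component. By Lemma 1, for even $N\ge M+3$, the map $\iota_N$ takes this component isomorphically onto a $J$-component of $X_N$. ∎

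**Lemma 4.** *Let $v$ be a source of a regular crystal $X$, with $\varphi_i(v)=\Lambda(h_i)$ for all $i$. There is an isomorphism from $B(\Lambda)$ onto the component of $v$ taking $u$ to $v$.*

*Proof.* The *depth* of $b\in B(\Lambda)$ is the length of any directed path from $u$ to $b$; it is well defined by (K1). Starting with $\psi(u)=v$, we define $\psi(b)\in X$ by induction on depth so that
$$e_j\psi(b)=\psi(e_jb),\qquad \varphi_j(\psi(b))=\varphi_j(b)\qquad\text{for all }j\in I. \tag{3}$$

Let $b\ne u$. Take any pair $J$ for which $b$ is not a $J$-source, and let $a$ be the $J$-source of its $J$-component. Since $a$ has smaller depth, $\psi(a)$ is a $J$-source with the same $\varphi_j$ as $a$. By regularity there is an isomorphism $\theta_J$ between their $J$-components, with $\theta_J(a)=\psi(a)$.

By (3), $\psi$ respects all arrows between vertices of smaller depth than $b$. Following arrows from $a$, we see that $\psi=\theta_J$ on all such vertices of this $J$-component. Therefore
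$$\theta_J(b)=f_i\psi(e_ib)\qquad\text{whenever } i\in J\text{ and }e_ib\ne0 .$$

Any two colours lie in a common pair $J$. So $f_i\psi(e_ib)$ is the same vertex for every $i$ with $e_ib\neq0$; call it $\psi(b)$. Given $j\in I$, choose $J$ containing $j$ and such an $i$. Then $\psi(b)=\theta_J(b)$, which gives (3) for $j$. This completes the induction.

By (3), $\psi$ commutes with all $e_j$ and $f_j$, so its image is the component of $v$. Suppose $\psi(b)=\psi(b')$, and choose a product $E$ of the $e_j$ with $Eb=u$. Then $\psi(Eb')=v$, so $Eb'$ is a source. Hence $Eb'=u=Eb$, and $b'=b$. ∎

**Proof of the theorem.** By (2) and Lemmas 3 and 4, $B(\Lambda)$ is isomorphic to the component of $G$ in $\mathcal Z$. By Lemma 2 this component is $\mathcal Y$. The isomorphism preserves affine weights, because $u$ and $G$ both have weight $\Lambda$ and $f_i$ lowers the weight by $\alpha_i$ on both sides. ∎

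## 6. Two remarks

**Remark 1 (granting the path realization).** If one assumes the path realization [HK, Theorem 5.1], then §5 and the analysis of sources in Lemma 2 can be omitted. The quotient $C_k/\mathbb Z\delta$ is the five-vertex perfect crystal used there. Given a shape $x$, each class modulo $\delta$ contains exactly one $y$ with $x\preceq y$ and $x\not\preceq y-\delta$. Building a wall from left to right therefore shows that reduction modulo $\delta$ is a bijection from $\mathcal Y$ to the $\Lambda$-paths. The first paragraph of the proof of Lemma 2 gives stability of $\mathcal Y$, and Lemma 1 shows that the bijection commutes with the operators.

**Remark 2 (all proper walls).** The maps $T_k$ are injective and commute with the operators, so every source other than $G$ is the image of a smaller source under some $T_k$. The sources of $\mathcal Z$ are thus exactly the walls $y_k=g+\mu_k\delta$, where $\mu=(\mu_0\ge\mu_1\ge\cdots)$ is a partition. The corresponding product of the $T_k$ maps $\mathcal Y$ bijectively onto the component of that source, lowering weights by $|\mu|\delta$, where $\delta=\alpha_0+2\alpha_1+\alpha_2$. This recovers the crystal decomposition of Kang and Kwon [KK] without constructing the Fock space:
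$$\mathcal Z\cong\bigsqcup_{\mu}B(\Lambda-|\mu|\delta).$$
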